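\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\title{On the classification of almost all\\ minimal representation-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field we classify the minimal representation-infinite algebras, distributive or not, up to finitely many exceptions. Each exception has at most eight simple modules and dimension at most $44$. The new algebras are glued from tame concealed algebras of type $\tilde D_n$, and four local conditions describe the glueings that occur. It follows that only finitely many minimal representation-infinite algebras have a given number of simple modules.
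\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field. All algebras are basic and of finite dimension over $k$. We write them as $kQ/I$, compose paths from left to right and regard modules as finite dimensional representations of $Q$. An algebra is minimal representation-infinite if it is representation-infinite and its proper quotients are not. It is distributive if its lattice of ideals is.

Three classes of minimal representation-infinite algebras have been classified: the tame concealed ones by Happel and Vossieck \cite{HV}, the special biserial ones by Ringel \cite{Ri}, and the non-distributive ones by Bongartz \cite[theorem 1]{Bmin}. Bongartz also showed that each remaining algebra is glued from a tame concealed algebra of type $\tilde D_n$ or $\tilde E_n$ in its universal cover. The types $\tilde E_n$ account for finitely many algebras. For the types $\tilde D_n$ he expected finitely many infinite families, but he left open which glueings are minimal \cite[section 7.2]{Bmin}. His later survey \cite[section 13.6]{Bsur} records the same three classes.

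Here we solve this problem for all $n\geq 9$. So the hypothesis of non-distributivity can be dropped from the classification, at the price of finitely many small algebras. To state the result we need two families.

An \emph{end} consists of a \emph{branch point} $z$, two \emph{leaves}, and two \emph{leaf arrows} joining $z$ to the leaves. It is a \emph{pure fork} if both arrows start in $z$ or both end in $z$. Otherwise they form a path $a\xrightarrow{\alpha}z\xrightarrow{\beta}b$. Then the end is either a \emph{mixed fork}, with nothing added, or a \emph{contour}. In a contour one adds a \emph{chain} $a\to c_1\to\dots\to c_p\to b$ with $p\geq1$ and the relation that it equals $\alpha\beta$. The chain and the short path $\alpha\beta$ are the \emph{sides} of the contour.

A \emph{double fork} consists of two ends whose branch points are joined by an arbitrarily oriented line of length $\geq0$, the \emph{spine}. These are the algebras $\tilde D(p,q,r)$ of \cite{Bmin}.

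A \emph{lasso} consists of one end, a line $t$ of length $\geq0$ from its branch point to a point $y$, and a cycle $c$ of length $\geq1$ through $y$. The first arrow $\gamma$ of $c$ starts in $y$, the last arrow $\gamma'$ ends in $y$, and we impose $\gamma'\gamma=0$. All other orientations in $t$ and $c$ are arbitrary. The spine of the lasso is $t\cup c$. Its \emph{unfolding} is the double fork with two copies of the given end and with spine $tct^{-1}$. The non-zero paths of a lasso are the images of the paths of its unfolding.

\begin{center}
\begin{tikzpicture}[>=stealth,scale=0.8,inner sep=1.5pt]
\node (a) at (1,1) {$a$}; \node (b) at (1,-1) {$b$}; \node (z) at (1.8,0) {$z$};
\node (c) at (0,0.5) {$c_1$}; \node (d) at (0,-0.5) {$c_p$}; \node (w) at (4.4,0) {$z'$};
\node (e) at (5.2,1) {$\bullet$}; \node (f) at (5.2,-1) {$\bullet$};
\draw[->] (a)--(z); \draw[->] (z)--(b); \draw[->] (a)--(c); \draw[dotted] (c)--(d);
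\draw[->] (d)--(b); \draw[dashed] (z)--(w); \draw[->] (w)--(e); \draw[->] (w)--(f);
\node at (2.8,-1.6) {a double fork};
\node (g) at (7.5,1) {$\bullet$}; \node (h) at (7.5,-1) {$\bullet$}; \node (u) at (8.3,0) {$z$};
\node (y) at (10.5,0) {$y$}; \node (m) at (11.5,0.8) {$\bullet$}; \node (n) at (11.5,-0.8) {$\bullet$};
\draw[->] (g)--(u); \draw[->] (h)--(u); \draw[dashed] (u)--node[above]{$t$}(y);
\draw[->] (y)--node[above left]{$\gamma$}(m); \draw[->] (n)--node[below left]{$\gamma'$}(y);
\draw[dashed] (m) to[bend left=80] (n);
\node at (9.8,-1.6) {a lasso};
\end{tikzpicture}
\end{center}

Let $B$ be a double fork or a lasso. The arrows of its spine and its chains are called \emph{inner}. An \emph{emitter} is a point that is not a leaf, that lies on an inner arrow, and in which no inner arrow ends. \emph{Receivers} are defined dually.

A morphism of quivers is \emph{locally injective} if different arrows with a common start, or with a common end, have different images. Let $\pi:Q_B\to Q$ be surjective and locally injective. We write $x\sim x'$ for $\pi x=\pi x'$. The sets of images of the arrows ending and starting in $x$ are $\In(x)$ and $\Out(x)$. We call $\pi$ \emph{admissible} if the following holds.
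\begin{itemize}
\item[(G1)] Different inner arrows have different images.
\item[(G2)] No side of a contour has the same image as another non-zero path.
\item[(G3)] If $x\sim x'$ are different and neither is a leaf, then one of them, say $x$, is an emitter, the other is a receiver, $\In(x)\subseteq\In(x')$ and $\Out(x')\subseteq\Out(x)$.
\item[(G4)] Let $x\sim x'$. If $x$ is a source, then $\Out(x')\subseteq\Out(x)$. If $x$ is a sink, then $\In(x')\subseteq\In(x)$.
\end{itemize}
The \emph{admissible glueing} $B_\pi$ has quiver $Q$. Its relations are the images of the commutativity relations of $B$ and all paths that are not images of non-zero paths.

Thus one may always identify a source with a sink. Every other identification of two points involves one of the at most six leaves and branch points. For instance, let $a\to z$ be the only arrow ending in the branch point $z$. It may be identified with the last arrow of a distant path of length two in the spine that ends in a sink.

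\begin{theorem}\label{main}
The following algebras are minimal representation-infinite:
\begin{itemize}
\item[(a)] the special biserial algebras of \cite{Ri}, which after separation of their nodes are cycle algebras, barbell algebras with non-serial bar, or wind wheel algebras;
\item[(b)] the tame concealed algebras, and the tame canonical algebras with source and sink glued to a node;
\item[(c)] the admissible glueings of lassos and of double forks with at least ten points.
\end{itemize}
Up to isomorphism there are only finitely many other minimal representation-infinite algebras. Each is a proper subalgebra of a Schurian tame concealed algebra with at most nine points, and has at most $8$ simple modules and dimension at most $44$.
\end{theorem}

The five non-distributive families of \cite{Bmin} reappear as follows. The algebras $A(p,q)$ and $E(p,q,r)$ belong to (a), and the $B(p,q)$ to (b). The $C(p)$ and $D(p,q)$ are the lassos with trivial $t$, oriented $c$ and an end that is not a pure fork.

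By \cite[theorem 2]{Bmin} there are finitely many minimal representation-infinite algebras of each dimension. This can now be sharpened.

\begin{theorem}\label{finite}
For each $n$ there are, up to isomorphism, only finitely many minimal representation-infinite algebras with $n$ simple modules.
\end{theorem}

Section 2 recalls what we use and disposes of the special biserial case. In section 3 we find an admissible glueing by cutting and recombining double forks. The model for this is Ringel's treatment of cyclic words \cite[section 7]{Ri}, and a lasso is half of one of his barbells. Section 4 shows that admissible glueings are minimal. The theorems are deduced in section 5, and section 6 comments on the exceptions.

\section{The subdivision}

\subsection{Notations and known results}

Let $A=kQ/I$, where $I$ is spanned by paths and differences of paths. Two different paths with the same non-zero value in $A$ are \emph{mates}. A non-zero path without a mate is \emph{free}. We often denote an arrow and its image in $Q$ by the same letter. Lines are read as words in arrows (direct letters) and their inverses.

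A \emph{critical line} is a line with a locally injective morphism to $Q$ such that all its paths are free, its two extremities are both sources or both sinks and have the same image, and its two extreme arrows have different images. We use the following results.

\begin{itemize}
\item[(F1)] A distributive minimal representation-infinite algebra is the linearization of its ray category, so it has a presentation as above. Either it has a critical line, or its universal cover has a convex subcategory $\Lambda$ that is Schurian, simply connected and tame concealed of type $\tilde D$ or $\tilde E$. See \cite[theorem 2]{Bind}, \cite{Bcrit} and \cite[section 7]{Bmin}. A path of $\Lambda$ is zero if and only if its image is. By convexity, each mate of the image lifts to a parallel path in $\Lambda$.

\item[(F2)] The double forks are exactly the Schurian tame concealed algebras of type $\tilde D$ \cite{HV,Bsc}. A tame concealed algebra is minimal representation-infinite \cite[proposition 6]{Bmin} and has a sincere indecomposable. Its Tits form is $\mathbb Z$-equivalent to that of a Euclidean quiver, and the radical is generated by a sincere positive vector.

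\item[(F3)] Let $E$ be Schurian and strongly simply connected. If $E$ is representation-infinite, it has a convex tame concealed subcategory \cite{Bsc,HV}. If its Tits form is negative on some positive vector, it has a wild convex subcategory with at most ten points \cite{BPS}. In that case it therefore has a convex tame concealed subcategory with at most nine points.

\item[(F4)] A node is a point, neither a source nor a sink, such that all paths of length two through it are zero. An algebra is minimal representation-infinite if and only if it is so after a node is separated into a source and a sink \cite[section 7.1]{Ri}.
\end{itemize}

\subsection{Immersions}

An \emph{immersion} of an algebra $E$ in $A$ is a locally injective morphism $Q_E\to Q$ such that a homomorphism $A\to E$ is defined by sending each point and each arrow to the sum of its preimages. The next lemma is a simple instance of the cleaving technique of \cite{BGRS}; compare \cite[proposition 7]{Bmin}.

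\begin{lemma}\label{imm}
If a representation-infinite algebra $E$ is immersed in $A$, then the image of $A\to E$ is representation-infinite. If $A$ is minimal representation-infinite, then $A\to E$ is injective, so every non-zero path lifts to a non-zero path of $E$.
\end{lemma}

\begin{proof}
Restrict an $E$-module $M$ to $A$ and pull it back to a representation of $Q_E$. At $x$ we obtain $\bigoplus_{x'\sim x}M(x')$. By local injectivity the summands with $x'=x$ form a direct summand isomorphic to $M$. If the image of $A$ had only finitely many indecomposables, every indecomposable $E$-module would be a summand of one of their pull-backs.
\end{proof}

Call $A$ \emph{small} if a Schurian tame concealed algebra with at most nine points can be immersed in it. A convex subcategory of an immersed algebra is again immersed.

\begin{lemma}\label{band}
Let $A$ be distributive, minimal representation-infinite and not small. If $A$ has a critical line, it is special biserial.
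\end{lemma}

\begin{proof}
Identifying the extremities of the line gives an immersed non-oriented cycle $Z$. All non-zero paths lift to $Z$, and so they are free. Let $\lambda\neq\lambda'$ be arrows with the same end. Suppose that $\mu$ is a third arrow with this end, or an arrow with $\lambda\mu\neq0\neq\lambda'\mu$. Lift $\lambda$ and $\lambda'$ to $Z$; in the second case lift $\lambda\mu$ and $\lambda'\mu$. Walking backwards along $Z$ we find two lines of length three ending with $\lambda$ and $\lambda'$. Together with $\mu$ they form an immersed quiver of type $\tilde E_7$, a contradiction. The dual argument completes the proof.
\end{proof}

\subsection{Diagrams}

The algebras of the next two sections have the following property.
\begin{itemize}
\item[$(*)$] A non-zero path that is not free has exactly one mate, and it is not a proper subpath of a non-zero path. Mates begin with different arrows and end with different arrows.
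\end{itemize}
We then call the paths having a mate \emph{sides}. Note that proper subpaths of non-zero paths are free.

A \emph{diagram} is a double fork with a locally injective morphism to $Q$ that sends the sides of each contour to a pair of mates and all other paths to free paths. A side of $A$ lifts to a diagram only together with its mate. Hence diagrams are immersions.

\section{Minimal algebras are admissible glueings}

In this section $A$ is distributive, minimal representation-infinite, not small, and has no critical line. Then the category $\Lambda$ of (F1) is a double fork. Lemma \ref{imm} and convexity show that $(*)$ holds and that $\Lambda$ is a diagram. \emph{Every diagram has at least ten points, and every non-zero path lifts to it.}

\subsection{Pendant arrows and the choice of a diagram}

\begin{lemma}\label{pend}
Let $x$ be a point of a diagram $Y$. Let $\xi\notin\In(x)$ be an arrow of $Q$ ending in the image of $x$. Call a path $u$ of $Y$ starting in $x$ blocked if $\xi u$ is not free.
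\begin{enumerate}
\item Some path is blocked. In particular $x$ is not a sink.
\item If $x$ lies on the spine, a path ending in a leaf cannot be the only blocked path.
\end{enumerate}
The dual statements hold too.
\end{lemma}

\begin{proof}
Add to $Y$ a new point $s$, an arrow $\xi:s\to x$, and the relations $\xi u=0$ for all blocked $u$. The resulting algebra is Schurian, strongly simply connected and immersed in $A$. The radical vector $\delta$ of $Y$ is $2$ on the spine and $1$ elsewhere. If the first statement fails, the Tits form has value $1-m\delta_x$ at $m\delta+e_s$. If the second fails, the value is $1-2m+m$. For $m=2$ it is negative, so $A$ is small by (F3).
\end{proof}

A diagram is \emph{closed} if its two ends are copies of each other, i.e.\ have the same image. The spine is then a non-trivial closed reduced word. Write it as $tct^{-1}$ with $t$ as long as possible, and call $|t|+|c|$ the \emph{size}. Any factorization $t'c't'^{-1}$ of the spine bounds the size by $|t'|+|c'|$.

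The first and last letters of $c$ have the same direction, since otherwise $c$ is a critical line. Reading backwards if necessary, we take them to be direct. So a closed diagram is the unfolding of a lasso.

If closed diagrams exist, let $X$ be one of least size and let $B$ be its lasso. Otherwise let $X=B$ be a diagram with a shortest spine. In both cases we get a surjective, locally injective $\pi:Q_B\to Q$. We shall show that it is admissible.

For an inner arrow $\varepsilon$ of $X$ we define the \emph{past} $T^-(\varepsilon)$ and the \emph{future} $T^+(\varepsilon)$. If $\varepsilon$ lies on the spine, they are the components of $X\setminus\varepsilon$ containing its start and its end. Now let $\varepsilon$ lie on the chain of an end $L$ with short side $\alpha\beta$, and let $R$ be the other end. Then $T^-(\varepsilon)$ consists of the part of the chain before $\varepsilon$, of $\alpha$, the spine and $R$. Dually $T^+(\varepsilon)$ consists of the part of the chain after $\varepsilon$, of $\beta$, the spine and $R$.

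Suppose that inner arrows $\lambda,\lambda'$ with different images end in non-leaves with the same image. Identifying the end points of $T^-(\lambda)\lambda$ and $T^-(\lambda')\lambda'$ gives a new diagram. We say that we \emph{join} $\lambda$ and $\lambda'$, and we use the same word for the dual construction.

\begin{lemma}\label{chain}
Let the end $L$ of $X$ be a contour whose sides begin with $\alpha$ and $\xi$, and let $R$ be the other end. There is no diagram with a spine $\cdots\alpha^{-1}\xi\cdots$ whose left end is a copy of $R$ and whose right end is a copy of $L$ or $R$. The dual holds too. In particular a chain arrow cannot be joined with any inner arrow.
\end{lemma}

\begin{proof}
If the right end is a copy of $L$, the line that begins with $\xi$ and runs to the source of this end through $\alpha^{-1}$ is critical. If it is a copy of $R$, the diagram is closed. Then $X$ is closed, $R$ is a copy of $L$, and we are in the first case.
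\end{proof}

\subsection{Inner arrows}

Let $\varepsilon_1\neq\varepsilon_2$ be inner arrows of $X$ with the same image $\varepsilon$. Let $\mathcal P_i$ be the set of images of the paths of $X$ that end in the start of $\varepsilon_i$. Let $\mathcal F_i$ be the set of images of the paths that start in its end.

\begin{lemma}\label{comp}
One of $\mathcal P_1,\mathcal P_2$ contains the other, or one of $\mathcal F_1,\mathcal F_2$ contains the other.
\end{lemma}

\begin{proof}
Suppose not. Prolong $\varepsilon_1$ and $\varepsilon_2$ simultaneously, as far as possible, to paths $\omega_1,\omega_2$ of inner arrows with the same image $\omega$. Let $y_i$ be the start of $\omega_i$.

Both sets $\In(y_i)$ are non-empty, since otherwise the $\mathcal P_i$ are comparable. If both consisted of the same single arrow, one of its two preimages would be a leaf arrow by maximality, and again the $\mathcal P_i$ would be comparable. So there are arrows $\lambda_i$ ending in $y_i$ with different images. Dually there are arrows $\rho_i$ following $\omega_i$ with different images.

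If all four were leaf arrows, both $\omega_i$ would be the whole spine, and $\varepsilon_1=\varepsilon_2$. By symmetry and duality let $\lambda_2$ be inner. Let $\mu$ be the first arrow of $\omega$. The paths that end with $\lambda_i$ followed by a part of $\omega$ can be prolonged in $X$, so they are free. We claim:
\begin{itemize}
\item[(i)] $\lambda_1$ is a leaf arrow;
\item[(ii)] $\omega=\mu$, and no other arrow of $Q$ has the same end as $\mu$.
\end{itemize}
If $\lambda_1$ were inner we could join $\lambda_1$ and $\lambda_2$, and $\mu$ would contradict lemma \ref{pend} at the new sink. This gives (i). Next complete $T^-(\lambda_2)\lambda_2$ to a diagram by the mixed fork $\lambda_1\mu$. Lemma \ref{pend} and its dual, applied to the sink of this fork, give (ii).

By (ii), if some $\rho_i$ is a leaf arrow, it belongs to a pure fork. Every arrow following the other $\omega_j$ then has its image in this fork, since otherwise we obtain an immersed quiver of type $\tilde D_4$. If both $\rho_i$ were leaf arrows, we would get $\mathcal F_1=\mathcal F_2$. So one is inner. By the duals of (i) and (ii), the other is a leaf arrow and $\lambda_1$ belongs to a pure fork.

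Since $X$ has more than six points, $\rho_1$ is inner and $\rho_2$ is the leaf arrow. The paths starting in the spine point $y_2$ are then the subpaths of $\mu\rho_1$ and $\mu\rho_2$ that start there. We have $\lambda_1\notin\In(y_2)$, and $\lambda_1\mu\rho_1$ is free. This contradicts lemma \ref{pend}.
\end{proof}

Put $X_{ij}=T^-(\varepsilon_i)\,\varepsilon\,T^+(\varepsilon_j)$. If $\mathcal P_i\subseteq\mathcal P_j$, every path of $X_{ij}$ through $\varepsilon$ has the image of a path of $X$ through $\varepsilon_j$. If $\mathcal F_j\subseteq\mathcal F_i$, it has the image of a path through $\varepsilon_i$.

\begin{lemma}\label{G1}
The morphism $\pi$ satisfies {\rm(G1)}.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon_1,\varepsilon_2$ give different arrows of $B$.

First let one of them lie on a chain. By lemma \ref{chain} neither $X_{12}$ nor $X_{21}$ is a diagram. Up to duality we have $\mathcal P_i\subseteq\mathcal P_j$. Some path of $X_{ij}$ through $\varepsilon$ must be a side. Hence $\varepsilon_j$ lies on a chain and $\mathcal P_i=\mathcal P_j$. The same argument for $X_{ji}$ shows that $\varepsilon_i$ lies on a chain.

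So $X$ has two chains, and their images agree up to $\varepsilon$. If the images agree altogether, then $X$ is closed and $\varepsilon_1,\varepsilon_2$ give the same arrow of $B$. Otherwise, by $(*)$, they part at two chain points along different arrows. These arrows can be joined, contradicting lemma \ref{chain}.

Now let both arrows lie on the spine $s$. Then $X_{12}$ or $X_{21}$ is a diagram. Let $e$ be the letter $\varepsilon^{\pm1}$ at the first occurrence.
\begin{itemize}
\item If $s=uevew$, the new spine is $uew$ or $uevevew$, and the ends are unchanged. The second case is impossible. Indeed, if the letters of $ev$ all have one direction, it contains a path through the middle $e$ longer than any path of $X$ through $\varepsilon_1$ or $\varepsilon_2$. If not, it contains a critical line.
\item If $s=ueve^{-1}w$, we get a closed diagram with spine $uev^{-1}e^{-1}u^{-1}$ or $w^{-1}eve^{-1}w$.
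\end{itemize}
Both outcomes contradict the choice of $X$ if $X$ is not closed. So let $s=tct^{-1}$. If both occurrences lie in $c$, each outcome has smaller size.

Suppose that the first occurrence lies in $t$, and the second lies in $c$, or in $t$ with the opposite direction. Reverse $c$, or use the corresponding occurrence in $t^{-1}$, so that $s=uevew$. Here $ue$ is an initial part of $t$, and $w$ is a proper terminal part of $ct^{-1}$ that ends with $(ue)^{-1}$. Then $uew$ has size at most $|w|<|t|+|c|$.

Finally let both lie in $t$ with the same direction. We get a shorter non-trivial word $t'$ such that $t'ct^{-1}$ and $t'c^{-1}t^{-1}$ are spines of closed diagrams. Every path of $t'ct'^{-1}$, with its ends attached, misses one of the two copies of $t'$. So this is a closed diagram too, and it has smaller size.
\end{proof}

\subsection{Points}

\begin{lemma}\label{G3}
The morphism $\pi$ satisfies {\rm(G3)}.
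\end{lemma}

\begin{proof}
Let $x\sim x'$ be different non-leaves of $B$. By (G1), different inner arrows have different images; we use this throughout.

\emph{Chain points do not occur.} Let $x=c_i$ lie on the chain of $L$, between the arrows $\lambda$ and $\mu$. An inner arrow at $x'$ could be joined with $\lambda$ or $\mu$. So the spine is the single point $x'$. The other end $R$ does not have the same pair of sides as $L$: by local injectivity at $x'$ the sides would be interchanged, and $X$ would have seven points.

We cannot complete $T^-(\lambda)\lambda$ to a diagram by two of the four arrows at $x'$, adding the mate if they form a side. For the sides of $L$ must lift to that diagram, so its new end would be a copy of $L$, against lemma \ref{chain}. The dual holds for $\mu T^+(\mu)$.

Hence $\In(x')$ contains at most one arrow other than $\lambda$, and $\Out(x')$ at most one other than $\mu$. So $\In(x')=\{\lambda,\lambda'\}$ and $\mu\in\Out(x')$. If the chain of $L$ were $\lambda\mu$, it would be the short side of $R$, which we have excluded. So up to duality $i<p$. But then $\lambda'\mu$ completes $T^-(\lambda)\lambda$ to a diagram, a contradiction.

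\emph{One point is an emitter and the other a receiver.} First let $X$ be not closed, or let both points lie in $c\setminus\{y\}$. Write the spine of $X$ as $uvw$, where $v$ runs from $x$ to $x'$. As $v$ is not critical, we may assume that its first and last letters are direct. An inner arrow ending in $x$ would give a closed diagram with spine $uvu^{-1}$. One starting in $x'$ would give a closed diagram with spine $w^{-1}vw$. Both contradict the choice of $X$.

Next let $B$ be a lasso and let $x\neq y$ lie on $t$, nearer to the branch point than $x'$. Up to duality the arrow $\mu$ at $x$ that leads towards $y$ starts in $x$. Every inner arrow at $x'$ is the last arrow of a subline of $tc^{\pm1}t^{-1}$ that runs from $x$ to $x'$ and begins with $\mu$. No such line is critical. So all inner arrows at $x'$ end in $x'$, and $x'$ is a sink. By lemma \ref{pend} we have $\In(x)\subseteq\In(x')$, and by (G1) no inner arrow ends in $x$.

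There remains the case $x=y$ and $c=c'c''$, where $c'$ ends in $x'$. Neither $c'$ nor $c''$ is critical, so both begin and end with direct letters. But then $c'c''^{-1}$ is critical.

\emph{The inclusions.} Let $x$ be the emitter and suppose $\alpha\in\In(x)\setminus\In(x')$. Then $x$ is a branch point. The only non-trivial paths starting in $x'$ are leaf arrows. By lemma \ref{pend}, $x'$ is the branch point of a pure fork with arrows $\rho,\rho'$ such that $\alpha\rho$ and $\alpha\rho'$ are not free. The spine arrow $\sigma$ at $x$ differs from $\rho$ and $\rho'$, since $\alpha\sigma$ is free. So we can replace the end at $x$ by this fork and obtain a closed diagram. This is impossible, because $B$ has two branch points and is not a lasso. The other inclusion is dual.
\end{proof}

\begin{proposition}\label{nec}
The morphism $\pi$ is admissible and $A=B_\pi$.
\end{proposition}

\begin{proof}
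Condition (G4) is part of lemma \ref{pend}. Only sides of $X$ are sent to sides of $A$. So (G2) can only fail if $B=X$ has two contours with the same pair of sides. As $X$ is not closed, the sides are interchanged. Then a branch point has the image of a chain point, against (G3). Finally, all non-zero paths and all pairs of mates lift to $X$, which gives $A=B_\pi$.
\end{proof}

\section{Admissible glueings are minimal}

Now let $A=B_\pi$ be as in part (c) of theorem \ref{main}. By (G2), $\pi$ is an immersion. It follows that the non-zero paths of $A$ are the images of those of $B$, and that $(*)$ holds. Moreover $B$, or its unfolding, is a diagram. So $A$ is representation-infinite.

We call $\pi$ \emph{tight} if a leaf arrow at one branch point $z$ has the image of a leaf arrow at another branch point $z'$, with $z$ corresponding to $z'$.

\subsection{Tight glueings}

Let $\pi$ be tight, with emitter $z$ and receiver $z'$. By (G4) and (G1), applied to the two identified leaves, $B$ has no chain. So its spine has length at least five.

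No leaf has the image of $z$. For a source leaf, say, (G4) would put the neighbour of $z$ on the spine into the fibre of $z$, against (G3). By (G1), arrows are therefore identified only at $z$ and $z'$. By (G3), the common arrows form a star $U$ consisting of the images of the arrows ending in $z$ and of those starting in $z'$.

By (G3) and (G4), any two points with the same image that are not matched in $U$ are a source and a sink. Such fibres give nodes. We separate them by (F4).

The universal cover $\tilde A$ is then a tree consisting of copies $B_i$, $i\in\mathbb Z$. Consecutive copies overlap in $U$, and a path is non-zero if and only if it lies in one copy. Fix an overlap. Call the side whose copy has $z$ in $U$ \emph{lower}, and the other side \emph{upper}.

The lower arrows outside $U$ that touch $U$ all leave it. They start in $z$ or, if the spine arrow at $z$ belongs to $U$, in the end of that arrow; in the latter case the direction follows from (G4). Dually, the upper arrows outside $U$ that touch $U$ all enter it. Any such entering arrow $s\to u(s)$ and any such leaving arrow $u(r)\to r$ are the extreme arrows of a minimal zero-path through the centre of $U$. All minimal zero-paths of $\tilde A$ arise in this way.

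\begin{lemma}\label{tight}
The algebra $A$ has no critical line. The $B_i$ are the only convex tame concealed subcategories of $\tilde A$.
\end{lemma}

\begin{proof}
A line without zero-paths cannot cross an overlap. So it has bounded length, and there is no critical line.

Suppose that a convex tame concealed $\Lambda$ meets both sides of $U$ outside $U$. Let $(\ ,\ )$ be its symmetric Tits form and $v$ its radical vector. Let $C$ be the matrix of the form on the Dynkin quiver $U\cap\Lambda$. Define $w$ to be $v$ on the upper side outside $U$, zero on the lower side outside $U$, and $C^{-1}\sum_s v_se_{u(s)}$ on $U\cap\Lambda$. Then $(w,e_u)=0$ for all $u\in U\cap\Lambda$.

The entries of $C^{-1}$ in the positions $(u(r),u(s))$ are at most $1$. For the types $A_1,A_2,A_3$ this holds for all entries. For type $D_4$ the points $u(r)$ and $u(s)$ are different tips, and the entry is $1/2$. Hence
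\[
(w,w)=(w,w-v)=-\sum_r v_r\Bigl(\sum_s v_s-w_{u(r)}\Bigr)\leq0 .
\]
So $w$ is a non-zero radical vector that is not sincere, contradicting (F2). Thus $\Lambda$ lies in some $B_i$, and equals it by (F2).
\end{proof}

\subsection{Lifting paths and diagrams}

In this subsection and the next, $\pi$ is not tight.

We may assume that $B$ has no mixed fork. Indeed, turn a mixed fork $\alpha\beta$ into a contour, and add the new chain to $Q$ without identifications. A second non-zero path with image $\alpha\beta$ would make $\pi$ tight. So would a second source in the fibre of the source of the fork, or a second sink in the fibre of its sink. Hence the new glueing $A^+$ is admissible, and $A=eA^+e$ for an idempotent $e$. For an ideal $J\neq0$ of $A$ we have $A/J=e(A^+/A^+JA^+)e$. So $A$ is minimal representation-infinite if $A^+$ is.

\begin{lemma}\label{lift}
Every point $P$ of $Q$ has a preimage $P_-$ such that all non-zero paths starting in $P$ lift to non-zero paths starting in $P_-$. Any source over $P$ will do. Dually there is a point $P_+$ for the paths ending in $P$.
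\end{lemma}

\begin{proof}
We may assume that the fibre does not consist of sinks. Let $x$ be a source in the fibre if there is one. Otherwise let $x$ be a non-leaf, and take the emitter if there are two. Let $u'$ be a non-trivial non-zero path starting in $x'\sim x$, where $x'\neq x$. By (G3) and (G4), its first arrow $\varepsilon'$ has the image of an arrow $\varepsilon$ starting in $x$.

Assume that $u'\neq\varepsilon'$. Then $x'$ is not a receiver, so $x$ is a source. It is even a leaf. If $x'$ is not a leaf, this follows from (G3). If $x'$ is a leaf, then $\Out(x)=\Out(x')$, and it follows from (G1).

So the ends $w,w'$ of $\varepsilon,\varepsilon'$ are different non-leaves. As $u'$ passes through $w'$, this is a branch point by (G3). If it were the emitter, $\varepsilon$ and $\varepsilon'$ would be leaf arrows and $\pi$ would be tight. So it is the receiver. The rest of $u'$ is then a single leaf arrow, and it belongs to $\Out(w)$.
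\end{proof}

\begin{lemma}\label{diag}
The algebra $A$ has no critical line. Every non-zero path lifts to every diagram.
\end{lemma}

\begin{proof}
Let $Y$ be a diagram, or the cycle obtained by closing a critical line. In the latter case all arrows count as spine arrows.

\emph{Branch points.} Take three arrows at a branch point of $Y$. Up to duality two of them start there. Apply lemma \ref{lift} at the start of the third arrow. It shows that the three arrows lift to one point of $B$, with all their paths non-zero. This point must be a branch point.

Suppose the spine of $Y$ is trivial. If three arrows have the same direction, the same argument lifts all four. Otherwise lift the two outgoing arrows together with each incoming one. The two lifts lie at the same branch point, since otherwise $\pi$ is tight by (G3). So $B$ is a double fork with trivial spine, and the two stars agree. As sides lift together with their mates, all non-zero paths lift to $Y$. From now on the spine of $Y$ is non-trivial.

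\emph{No spine arrow has the image of the first or last arrow of a chain.} Suppose $\xi$ has the image of a first arrow, and walk along the spine in the direction of $\xi$. By lemma \ref{lift}, the direct stretch beginning with $\xi$ lifts to a proper initial part of the chain. Let this part end in $c_i$, with image $P$.

If the walk continues, it does so with a letter $\eta^{-1}$. Two arrows end in $P_+$, so $P_+\neq c_i$. By (G3), $P_+$ is a leaf, hence the sink of a contour. By (G1), $\eta$ is the image of the last arrow of its chain. Dually, the inverse stretch beginning with $\eta^{-1}$ lifts to a proper terminal part of that chain.

Suppose the walk turned again. By the dual of what we just did, the first arrow of this terminal part would have the image of a leaf arrow starting in a source. Its end is a chain point or $P_+\sim c_i$. In either case a chain point would have the image of a branch point, against (G3). So the walk stops over a chain point. But it is infinite if $Y$ is a cycle, and it stops over a branch point otherwise. This is a contradiction. The case of a last arrow is dual.

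\emph{The spine lifts.} Let a spine arrow have the image of a leaf arrow that starts in a leaf. Its start is not a source of $Y$. For by (G4) only one other arrow can start there, it has the image of the first arrow of a chain, and it would be a spine arrow. The dual holds too.

Hence in any lift of a maximal path of $Y$ the spine arrows go to inner arrows. These are unique by (G1), and they join non-leaves. The lifts of two consecutive spine arrows fit together. If they form a path, we have just seen this. At a source or a sink it follows from (G3). So the spine of $Y$ lifts to a reduced walk in $B$ that avoids the leaves and the path $\gamma'\gamma$. There is no such cyclic walk, so $Y$ is a diagram.

Let $x$ be a branch point of $Y$, and let its spine arrow $\sigma$ start in $x$, say. Let the inner lift of $\sigma$ start in $x'$, and let the three arrows at $x$ lift to the branch point $x''$. If $x'\neq x''$, then $x'$ is the emitter. The outgoing arrows lift to $x'$ by (G3). The incoming ones lift to $x'$ because they lie on maximal paths through $\sigma$. So in any case the three arrows lift to $x'$, and $x'$ is a branch point.

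The walk thus runs from a branch point to a branch point. It is therefore the whole spine if $B$ is a double fork, and $tc^{\pm1}t^{-1}$ if $B$ is a lasso. The leaf arrows of $Y$ go to those of $B$, and sides lift together with their mates. So $Y$ is $B$ or its unfolding.
\end{proof}

\subsection{The exclusion of the types $\tilde E_n$}

The next proof merges two leaves into one point, as is customary for skewed-gentle algebras \cite{GP}. It also adapts the known expression of the Euler form of a gentle algebra as half a sum of squares; see \cite{JM}.

\begin{lemma}\label{noE}
Let $J$ be an ideal spanned by paths such that $A/J$ is distributive and minimal representation-infinite, and let $\Lambda$ be as in {\rm(F1)} for $A/J$. Then $\Lambda$ is of type $\tilde D$.
\end{lemma}

\begin{proof}
\emph{Twins.} Let $\alpha:a\to z$ and $\beta:b\to z$ be arrows of $\Lambda$ with the images of the arrows of a pure fork of $B$ that point to its branch point. Suppose that $z$ carries a third arrow. We claim that $a$ and $b$ carry no further arrows. We then call $a$ and $b$ \emph{twins}, and likewise in the dual situation.

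By (G4) no further arrow starts in $a$ or $b$. Suppose that one ends in $a$, and let $M$ be a sincere indecomposable $\Lambda$-module. We construct a subquiver $U$, a point $r\in U$ and a decomposition $M|_U=M^+\oplus M^-$ with the following properties. The arrows leaving $U$ are the arrows starting in $r$, and there is at least one. The point $r$ is not interior to a side. Finally $M^+$ contains the images of all arrows entering $U$, and it is killed by all arrows leaving $U$.

If $\alpha$ has only one preimage in $B$, then $a$ is a node. Take $U=\{a\}$ and $r=a$, and let $M^+$ be the sum of the images of the incoming arrows.

Otherwise consider any preimage of $\alpha$ or $\beta$ outside the fork. It does not end in a branch point, since $\pi$ would be tight. By (G3) it ends in a sink with at most two arrows. By (G4), $\alpha$ and $\beta$ are then the only arrows ending in the image of $z$. Moreover, a non-zero path passing through this image begins with $\alpha$ or $\beta$ and is not a side.

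Take $U=(a\to z\leftarrow b)$ and $r=z$. Let $V\subseteq M(a)$ and $W\subseteq M(b)$ be the sums of the images of the incoming arrows. Decompose the representation $V\to M(a)\to M(z)\leftarrow M(b)\leftarrow W$ of type $A_5$ into intervals. Let $M^+$ come from the intervals involving $V$ or $W$, and $M^-$ from the others. Then $M^+(z)$ is spanned by the images of $V$ and $W$, so it is killed by the outgoing arrows.

In both cases, give degree $1$ to the arrows starting in $r$ and degree $0$ to the others. The relations of $\Lambda$ are homogeneous. Since $\Lambda$ is simply connected, there is a function $f$ on its points that increases along each arrow by its degree. Extend $M^+$ by the spaces $M(x)$ with $x\notin U$ and $f(x)=f(r)$. Extend $M^-$ by the remaining spaces. This decomposes $M$ non-trivially, and the claim is proved.

\emph{Threads.} Call a path of length two in $\Lambda$ \emph{forbidden} if its image is zero in $A$ or a short side. The forbidden paths belong to relations of $\Lambda$ whose quadratic parts are linearly independent. So each contributes its own term to the Tits form $q$. By lemma \ref{lift} and (G2), twins behave alike with respect to forbidden paths. Merge each pair of twins $a,b$ into one point with one arrow and with variable $v_a+v_b$.

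By lemma \ref{lift}, the arrows starting in a point lift to a single point of $B$. So do an arrow and all its non-zero continuations. Now $B$ has no mixed fork. Inspection of $B$ therefore shows that, after merging, at most two arrows start in each point and each arrow has at most one continuation that is not forbidden. The dual holds too.

So we can distribute the arrows at each point over two, possibly empty, slots. Each slot holds at most one incoming and one outgoing arrow, and if it holds both, they form a forbidden path. At a merged point we discard the empty slot. The arrows link the slots into oriented lines, the \emph{threads}. To a thread with variables $v_1,\dots,v_m$ attach
\[
h(v_1,\dots,v_m)=\sum v_i^2-2\sum v_iv_{i+1}+2\sum v_iv_{i+2}.
\]
Then
\[
2q=\sum_{\text{threads}}h+\sum_{\text{twins}}(v_a-v_b)^2+q',
\]
where $q'$ has non-negative coefficients. Putting $v_i=0$ for $i>m$, we have
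\begin{align*}
h(v_1,v_2,\dots)&=h(v_2-v_1,v_3,\dots)+2v_1v_4\\
&=(v_1-v_2)^2+2(v_1-v_2)v_3+2v_2v_4+h(v_3,\dots).
\end{align*}
Use the first expression if $v_1\leq v_2$ and the second otherwise. By induction $h\geq0$ on non-negative vectors, and $h>0$ if $m\geq4$ and all $v_i$ are positive.

Now evaluate at the sincere radical vector of $\Lambda$. We get $q'=0$, and $m\leq3$ for all threads. For $m\leq3$ we have $h=(v_1-v_2+v_3)^2$. So $2q$ is a sum of squares of integral linear forms. For a type $\tilde E$ this would embed the root lattice $E_6$ into some $\mathbb Z^N$. That is impossible, since the vectors of square length two in $\mathbb Z^N$ form a root system of type $D_N$.
\end{proof}

\subsection{Minimality}

We return to arbitrary $\pi$, keeping the reductions made in sections 4.1 and 4.2.

\begin{lemma}\label{dist}
Either $A$ is one of the algebras $C(p)$, $D(p,q)$ or their glued versions, or of any two parallel non-zero paths one lies in the ideal generated by the other.
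\end{lemma}

\begin{proof}
Let $u_1,u_2$ be parallel non-zero paths, neither in the ideal generated by the other. Suppose $u_1$ is a side. By lemma \ref{lift}, $u_2$ lifts to a path starting in the source of the contour and to a path ending in its sink. It is not a subpath of the chain. So it begins and ends with the arrows of the short side, and it is not itself a side. In this case we take the short side for $u_1$.

Remove the longest common initial part of $u_1$ and $u_2$, and then the longest common terminal part. If both remainders were non-trivial, they would form a critical line. So after renumbering $u_1=vw$ and $u_2=vow$, where $o$ is an oriented cycle and $v,w$ are non-trivial. Lift $u_2$ to a non-zero path of $B$.

If the lift of $o$ has different extremities, they are two branch points by (G3). Then $o$ lifts to the spine, and $v,w$ lift to leaf arrows. Since $vw$ is not a subpath of $vow$, the arrow $v$ is not the last arrow of $o$, and $w$ is not the first. By (G3), both are images of leaf arrows at both branch points. So $\pi$ is tight, and the description in section 4.1 shows that $A$ is $C(p)$.

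Otherwise $B$ is a lasso with $o=c$, trivial $t$, and leaf arrows $a\xrightarrow{\alpha}z\xrightarrow{\beta}b$. That is, $B$ is $C(p)$ or $D(p,q)$. It has no emitter, so no two non-leaves are identified. Suppose that $a$ has the image of a non-leaf. By (G4) and (G1), an inner arrow has the image of $\alpha$. Its end has the image of $z$ and differs from $z$, so it is $b$. Dually, $\gamma'$ now has the image of $\beta$ and starts in $a$, which is absurd. The same holds for $b$. So $\pi$ identifies at most $a$ and $b$.
\end{proof}

\begin{proposition}\label{suf}
The algebra $A$ is minimal representation-infinite.
\end{proposition}

\begin{proof}
The algebras of the first alternative in lemma \ref{dist} are minimal by \cite[theorem 1]{Bmin}. In the second alternative, all bimodules between two points are uniserial, with composition series spanned by paths. So $A$ is distributive and its ideals are spanned by paths.

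Choose an ideal $J$ such that $A/J$ is minimal representation-infinite. By $(*)$, a path $vw$ is never the mate of a path $vow$. Hence the ray category of $A/J$ consists of its paths, with mates identified. A critical line of $A/J$ would be one of $A$. So there is none, by lemmas \ref{tight} and \ref{diag}, and (F1) provides a category $\Lambda$.

If $\pi$ is not tight, $\Lambda$ is a double fork by lemma \ref{noE} and (F2). By convexity it is a diagram for $A$. By lemma \ref{diag} all non-zero paths of $A$ lift to it.

If $\pi$ is tight, $\Lambda$ is a quotient of a finite subtree of $\tilde A$. This subtree is representation-infinite, so it contains some $B_i$ by (F3) and lemma \ref{tight}. Hence $\Lambda$ has at least ten points and is a double fork. Again all non-zero paths of $A$ lift to it.

A double fork has no zero-paths. So $J$ contains no non-zero path, and $J=0$.
\end{proof}

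\section{The proofs of the theorems}

\subsection{The proof of theorem \ref{main}}

The algebras in (a) are minimal representation-infinite by \cite[theorem 1.2]{Ri} and (F4). Those in (b) are so by (F2) and (F4), and those in (c) by proposition \ref{suf}.

Conversely let $A$ be minimal representation-infinite. If it is not distributive, it is in our list by \cite[theorem 1]{Bmin}. Let it be distributive and not small. If it has a critical line, it belongs to (a) by lemma \ref{band} and \cite[theorem 1.2]{Ri}. If not, it belongs to (c) by proposition \ref{nec}.

Finally let $A$ be small. By lemma \ref{imm} it is a subalgebra of a Schurian tame concealed algebra $E$ with at most nine points, and the immersion is surjective on points and arrows. If $A=E$, it belongs to (b). Otherwise $\dim A<\dim E\leq45$. If the immersion were injective on points, it would be injective on arrows, and we would have $A=E$. So $A$ has at most eight points. There are finitely many such algebras by \cite[theorem 2]{Bmin}.\qed

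\subsection{The proof of theorem \ref{finite}}

Fix $n$ and inspect theorem \ref{main}. In (a), separating the nodes gives a quiver with at most $2n$ points and $4n$ arrows. The separated algebra is determined by a cyclic word that uses each arrow at most twice \cite[sections 3--6]{Ri}. In (b), there are finitely many tame concealed algebras with a given number of points \cite{HV}. In (c), each fibre contains at most two non-leaves by (G3), so $B$ has at most $2n+4$ points. Each case leaves finitely many possibilities.\qed

\section{On the exceptions}

We have not listed the finitely many exceptions, and in this respect the classification remains incomplete. They are the subject of Bongartz' warning that a full list would be unreadable \cite[section 7.2]{Bmin}.

The number $8$ cannot be lowered for the list (a)--(c). Identify a source and a sink in a quiver of type $\tilde E_8$ to a node. The result is minimal representation-infinite by (F4), has eight points, and belongs neither to (a) nor to (b). If it belonged to (c), separating the node would give a locally injective surjection from $Q_B$ onto a tree of type $\tilde E_8$. This would be an isomorphism, which is absurd.

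Some lower bound on the number of points is also needed in section 3. At the end of \cite[section 7.2]{Bmin} there is a wild minimal representation-infinite algebra with two points. It is glued from a double fork with six points, and this glueing violates (G4).

\end{document}
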